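\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\img}{img}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\PD}{PD}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\I}{\mathbb I}

\begin{document}

\title[Bar codes of angle valued maps and adapted bases]{Bar codes of angle valued maps, adapted bases and duality}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Burghelea and Haller showed that the bar codes and Jordan blocks of a tame angle valued map determine its Novikov--Betti numbers and its monodromy, and that the closed and open bar codes form a configuration which is stable and satisfies Poincar\'e duality. This paper gives a short proof of these facts.

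The configuration is read off from a basis of the homology of the infinite cyclic cover modulo torsion. Any basis of greatest total length will do, and such a basis exists for every continuous map on a compact ANR. Stability then follows from one change of basis and duality from one dimension count. No approximation by tame maps is needed.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{The results}\label{S1}

Throughout, $X$ is a compact ANR, $\mathbb S^1=\R/2\pi\Z$, and homology is singular homology with coefficients in a fixed field $\kappa$. A continuous map $f\colon X\to\mathbb S^1$ is \emph{tame} if its fibers are neighborhood deformation retracts and it is a fibration over the complement of a finite set. In each degree $r$ a tame map has a finite multiset of \emph{bar codes}, which are intervals modulo translation by $2\pi\Z$. It also has a finite multiset $\mathcal J_r(f)$ of \emph{Jordan blocks}, which are indecomposable pairs $J=(V_J,T_J)$ consisting of a finite dimensional vector space and an automorphism. Section~\ref{S2} recalls the definitions. We write $\mathcal B^c_r(f)$ and $\mathcal B^o_r(f)$ for the closed and the open bar codes, and $\mathcal J_{r,1}(f)$ for the blocks with eigenvalue $1$.

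Any continuous $f$ has a class $\xi_f\in H^1(X;\Z)$ and an infinite cyclic cover
$$
\tilde X=\{(x,s)\in X\times\R\mid f(x)=s \bmod 2\pi\},\qquad \tilde f(x,s)=s .
$$
The deck transformation $t(x,s)=(x,s-2\pi)$ makes $H_r(\tilde X)$ a module over the principal ideal domain $\Lambda=\kappa[t^{-1},t]$. Up to isomorphism this module depends only on the homotopy type of $(X,\xi_f)$. Its rank is the \emph{Novikov--Betti number} $\beta^N_r(X;\xi_f)$. Its torsion submodule, with the automorphism $t$, is the \emph{$r$-monodromy}.\footnote{The other generator of the deck group gives the inverse automorphism. Our choice is the one that fits the normalization of the Jordan blocks in \cite{BH}.}

\begin{theorem}[Homotopy invariants]\label{T1}
Let $f\colon X\to\mathbb S^1$ be tame. Then:
\begin{enumerate}[(a)]
\item $\beta^N_r(X;\xi_f)=\sharp\mathcal B^c_r(f)+\sharp\mathcal B^o_{r-1}(f)$.
\item The $r$-monodromy is isomorphic to $\bigoplus_{J\in\mathcal J_r(f)}(V_J,T_J)$.
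\item $\beta_r(X)=\sharp\mathcal B^c_r(f)+\sharp\mathcal B^o_{r-1}(f)+\sharp\mathcal J_{r,1}(f)+\sharp\mathcal J_{r-1,1}(f)$.
\end{enumerate}
\end{theorem}

Let $\T$ be the quotient of $\R^2$ by the translation $(a,b)\mapsto(a+2\pi,b+2\pi)$, with the metric induced by the maximum norm, and let $\langle a,b\rangle$ be the class of $(a,b)$. For tame $f$ the configuration $C_r(f)$ has a point $\langle u,v\rangle$ for each $[u,v]\in\mathcal B^c_r(f)$ and a point $\langle v,u\rangle$ for each $(u,v)\in\mathcal B^o_{r-1}(f)$. By (a) it lies in the symmetric product $S^N(\T)$, where $N=\beta^N_r(X;\xi_f)$.

The topology of $S^N(\T)$ is given by the matching metric $\underline D$: two configurations are at distance at most $\epsilon$ if some bijection between them moves each point by at most $\epsilon$. The compact open topology on the space $C_\xi(X,\mathbb S^1)$ of continuous maps in the class $\xi$ is given by the uniform metric $D$.

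\begin{theorem}[Stability]\label{T2}
For every compact ANR $X$, the assignment $f\mapsto C_r(f)$ extends from the tame maps to a continuous map $C_\xi(X,\mathbb S^1)\to S^N(\T)$. If $D(f,g)<\pi$, then
$$
\underline D\bigl(C_r(f),C_r(g)\bigr)\leq D(f,g).
$$
\end{theorem}

\begin{theorem}[Poincar\'e duality]\label{T3}
Let $M$ be a closed $\kappa$-orientable topological manifold of dimension $n$, and let $f\colon M\to\mathbb S^1$ be continuous. Then $\langle a,b\rangle$ has the same multiplicity in $C_r(f)$ as $\langle b,a\rangle$ has in $C_{n-r}(f)$.
\end{theorem}

The coordinate $z=e^{(a-b)/2+i(a+b)/2}$ identifies $\T$ with $\mathbb C\setminus0$. In these terms Theorem~\ref{T2} says that the monic polynomial with zeros $C_r(f)$ depends continuously on $f$, and the symmetry in Theorem~\ref{T3} is $z\mapsto1/\bar z$.

These statements contain the main results of Burghelea and Haller, \cite[Theorems~1.1--1.3]{BH}. There the extension in Theorem~\ref{T2} requires $X$ to be triangulable, and Theorem~\ref{T3} requires $f$ to be tame. The further results of \cite{BH}, on half-open bar codes and on linear relations, are not treated here.

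The proofs rest on one notion. A homology class $x$ of $\tilde X$ can be pushed down below the level $a(x)$ and up above the level $b(x)$. Its \emph{length} is $b(x)-a(x)$, which may be negative. A $\Lambda$-basis of the homology modulo torsion is \emph{adapted} if $a$ and $b$ can be computed from it term by term. In Section~\ref{S3} the closed and open bar codes of a tame map provide such a basis, and this proves Theorem~\ref{T1}. In Section~\ref{S4} we show that for any continuous map a basis of greatest total length is adapted, and we prove Theorem~\ref{T2} by comparing two adapted bases. In Section~\ref{S5} we prove Theorem~\ref{T3} by counting basis vectors.

We use the classification of graph representations through which bar codes are defined. Beyond that we use only textbook topology and Hall's marriage theorem. No result of \cite{BH} is assumed.

\subsubsection*{Prior work}
Bar codes and Jordan blocks of angle valued maps are due to Burghelea and Dey \cite{BD}. The Mayer--Vietoris sequence of Section~\ref{S3}, and its use for Theorem~\ref{T1}(a),(b), come from \cite{BD,BH}. The saving in that section is that only images in $H_r(\tilde X)$ have to be computed, so that truncated representations and compatible splittings drop out. Part (c) is obtained from Milnor's exact sequence \cite{Mi}. The two filtrations behind $a$ and $b$ appear in \cite{BH}, and for real valued maps they underlie extended persistence \cite{CEH09}.

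In \cite{BH} stability is proved along the lines of \cite{CEH07}, with a measure on boxes, a local estimate, interpolation between piecewise linear maps, and completion. Duality is proved by calculating Borel--Moore homology as an inverse limit in terms of all four kinds of bar codes. None of these steps occurs below.

\subsubsection*{More recent work}
Burghelea \cite{Bu} extended the theory to continuous maps on compact ANRs, using approximation by tame maps and Hilbert cube manifolds, with the constant $2$ in the stability estimate. Here Proposition~\ref{P:max} takes the place of that machinery.

The closest work is Usher's \cite{Us}. Our adapted bases are his doubly-orthogonal bases in another setting, and he proves existence, stability with constant $1$, and duality for them. He works with a module mapped to filtered vector spaces over two Novikov fields, and reaches the bar codes of Morse maps through Novikov chain complexes. We work directly in $H_r(\tilde X)$, with no completions, and obtain existence from an extremal choice.

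Two algebraic ideas are borrowed. The exchange step in Proposition~\ref{P:max} is modeled on the basis reduction in elementary proofs that vector bundles on the projective line split, which goes back to Dedekind and Weber, cf.~\cite{HM}. The verification of Hall's condition by a triangular matrix in Proposition~\ref{P:match} is Bjerkevik's method \cite{Bj}, applied here over $\Lambda$. For other approaches to bar codes on the circle see \cite{Gu}, which uses constructible sheaves, and \cite{BP}, which uses Auslander--Reiten theory.

\section{Bar codes and Jordan blocks via open bands}\label{S2}

For $A\subseteq\R$ write $\tilde X_A=\tilde f^{-1}(A)$. In this section and the next, $f$ is tame. Take the finite set in the definition of tameness to be nonempty, and list its preimage in $\R$ as $\cdots<c_0\leq0<c_1<\cdots$, with $c_{i+m}=c_i+2\pi$. Regard $\R$ as a graph with vertices $c_i$ and edges $(c_{i-1},c_i)$. Attach to these the open sets
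$$
U_i=\tilde X_{(c_{i-1},c_{i+1})},\qquad W_i=\tilde X_{(c_{i-1},c_i)}=U_{i-1}\cap U_i,
$$
respectively. The inclusions give a periodic diagram, on which $t$ acts:
\begin{equation}\label{E:zig}
\cdots\longleftarrow H_r(W_i)\xrightarrow{\ \alpha_i\ }H_r(U_i)\xleftarrow{\ \beta_i\ }H_r(W_{i+1})\longrightarrow\cdots
\end{equation}

The definition in \cite{BD,BH} uses fibers in place of bands. To see that the diagram is the same, note first:
\begin{itemize}
\item[$(*)$] If $A\subseteq A'$ are nonempty open intervals and $A'\setminus A$ contains no vertex, then $\tilde X_A\subseteq\tilde X_{A'}$ is a homology isomorphism.
\end{itemize}
Indeed, moving one end at a time, excision reduces this to the case where $A'$ contains no vertex. There $\tilde f$ is a fibration over an interval. For the same reason each fiber in $W_i$ carries the homology of $W_i$. By tameness and compactness, a thin band around the fiber over $c_i$ retracts to that fiber by a map which is homotopic in $U_i$ to the inclusion. By $(*)$ the thin band has the homology of $U_i$. So the inclusion of the fiber in $U_i$ is a homology isomorphism, with inverse induced by the retraction. Thus \eqref{E:zig} is the diagram of fibers and retractions of \cite{BD,BH}. Its spaces are finite dimensional, since the fibers are compact ANRs.

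Modulo $t$, the diagram \eqref{E:zig} is a representation of a cyclic graph with $2m$ vertices. By the classification of these representations \cite{DF,Na}, the diagram with its $t$-action is a finite direct sum of pieces of the following two types, unique up to order and isomorphism.

\subsubsection*{Type I}
Let $I$ be a nonempty bounded interval, closed, open or half-open, whose ends are vertices. The diagram of $I$ has $\kappa$ at each vertex and edge contained in $I$, zero elsewhere, and identity maps wherever possible. The piece is the sum of the diagrams of all translates $I+2\pi k$, which are permuted by $t$. The class of $I$ is an \emph{$r$-bar code}. We call its translates \emph{lifted $r$-bars} and count them with multiplicity.

\subsubsection*{Type II}
Let $J=(V_J,T_J)$ be an indecomposable pair. The piece has a copy of $V_J$ at each vertex and edge, and $t$ identifies copies one period apart. Its maps are $\alpha_i=T_J$ for $i\equiv1\bmod m$, and identities otherwise. The pair $J$ is an \emph{$r$-Jordan block}.

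\smallskip
We fix such a decomposition in every degree.

\section{Proof of Theorem~\ref{T1} and a refinement}\label{S3}

Let $K\subseteq\R$ be a closed interval, possibly unbounded, whose finite ends are vertices. Put $U_K=\bigcup_{c_i\in K}U_i$.

\begin{proposition}\label{P:tame}
There is a decomposition
$$
H_r(\tilde X)=V\oplus\bigoplus_I\kappa\, e_I,\qquad te_I=e_{I-2\pi}\neq0,
$$
where $I$ runs over the closed lifted $r$-bars and the open lifted $(r-1)$-bars, and $V$ is a submodule isomorphic to $\bigoplus_{J\in\mathcal J_r(f)}(V_J,T_J)$. For every $K$, the image of $H_r(U_K)$ in $H_r(\tilde X)$ is spanned by $V$, the $e_I$ with $I$ closed and $I\cap K\neq\emptyset$, and the $e_I$ with $I$ open and $I\subseteq K$.
\end{proposition}

\begin{proof}
Only consecutive sets $U_i$ meet. Summing over the edges and vertices in $K$, we therefore have an exact sequence of singular chain complexes
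$$
0\to\bigoplus S_*(W_i)\to\bigoplus S_*(U_i)\to\sum S_*(U_i)\to0 .
$$
The last complex computes $H_*(U_K)$, as the $U_i$ are open. This gives the Mayer--Vietoris sequence
\begin{equation}\label{E:MV}
E^K_r\xrightarrow{\Phi_r}F^K_r\to H_r(U_K)\xrightarrow{\partial}E^K_{r-1}\xrightarrow{\Phi_{r-1}}F^K_{r-1}.
\end{equation}
Here $E_r^K=\bigoplus H_r(W_i)$, $F_r^K=\bigoplus H_r(U_i)$, and $\Phi_r=\alpha_i-\beta_{i-1}$ on $H_r(W_i)$. The sequence is compatible with enlarging $K$ and with $t$.

For $K=\R$ we compute $\Phi$ summand by summand. On the diagram of a lifted bar $I$ it is the cellular boundary map of the pair $(\bar I,\bar I\setminus I)$. Hence:
\begin{itemize}
\item A half-open $I$ contributes neither kernel nor cokernel.
\item An open $I$ contributes no cokernel, and a line in the kernel spanned by the sum $z_I$ of its edges.
\item A closed $I$ contributes no kernel, and a line in the cokernel spanned by the common class $e_I$ of its vertices.
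\end{itemize}
In a piece of type II all arrows are invertible. So it contributes no kernel, and the copy of $V_J$ at any one vertex maps isomorphically onto its cokernel. In that cokernel $v$ at $c_0$ equals $T_Jv$ at $c_m$, so $t$ acts as $T_J$. Let $V$ be the sum of these last cokernels in degree $r$. By \eqref{E:MV} we may regard $\coker\Phi_r$ as a submodule of $H_r(\tilde X)$.

For an open lifted $(r-1)$-bar $I$, the sequence \eqref{E:MV} with $K=\bar I$ provides $\hat e_I\in H_r(U_{\bar I})$ with $\partial\hat e_I=z_I$. Choose it for one lift of each bar code and translate it to the others. Let $e_I$ be its image in $H_r(\tilde X)$. The $z_I$ form a basis of $\ker\Phi_{r-1}$, so \eqref{E:MV} with $K=\R$ gives the decomposition.

Now let $K$ be arbitrary. The listed classes come from $H_r(U_K)$ by construction. Conversely, let $x\in H_r(U_K)$. Then $\partial x$ is a combination of the $z_I$ and involves only edges in $K$, so only bars $I\subseteq K$ occur. After subtracting the same combination of the $\hat e_I$, we may assume that $x$ comes from $F_r^K$. By the computation above, the image of $F^K_r$ in $H_r(\tilde X)$ is spanned by $V$ and the $e_I$ with $I$ closed and meeting $K$.
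\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
By the proposition, $H_r(\tilde X)$ is the direct sum of the torsion module $V$ and a free module of rank $\sharp\mathcal B^c_r(f)+\sharp\mathcal B^o_{r-1}(f)$. This proves (a) and (b). The exact sequence $0\to S_*(\tilde X)\xrightarrow{t-1}S_*(\tilde X)\to S_*(X)\to0$ gives
$$
\beta_r(X)=\dim\coker\bigl(t-1\mid H_r(\tilde X)\bigr)+\dim\ker\bigl(t-1\mid H_{r-1}(\tilde X)\bigr).
$$
On $\Lambda$ the map $t-1$ is injective with one-dimensional cokernel. On a block with eigenvalue $1$ its kernel and cokernel are one-dimensional. On any other block it is invertible. This proves (c).
\end{proof}

\section{Adapted bases and stability. Proof of Theorem~\ref{T2}}\label{S4}

\subsection{The length of a class}
From now on $f\colon X\to\mathbb S^1$ is only continuous. For $s\in\R$ put
$$
\I_s=\img\bigl(H_r(\tilde X_{(-\infty,s)})\to H_r(\tilde X)\bigr),\qquad
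\I^s=\img\bigl(H_r(\tilde X_{(s,\infty)})\to H_r(\tilde X)\bigr).
$$
For $p<q$, the Mayer--Vietoris sequence of $\tilde X=\tilde X_{(-\infty,q)}\cup\tilde X_{(p,\infty)}$ gives
\begin{equation}\label{E:cap}
\I_q\cap\I^p=\img\bigl(H_r(\tilde X_{(p,q)})\to H_r(\tilde X)\bigr).
\end{equation}

Since $X$ is a compact ANR, its identity map factors up to homotopy through a finite polyhedron $Y$, see \cite[Chapter~IV]{Hu}. Pull $\tilde X$ back to a cover $\tilde Y$ of $Y$ and lift the homotopy. Then the identity of $\tilde X$ factors up to homotopy through the equivariant map $\tilde Y\to\tilde X$. This has two consequences. The module $H_r(\tilde X)$ is finitely generated, being a quotient of $H_r(\tilde Y)$. The space \eqref{E:cap} is finite dimensional, since the relatively compact set $\tilde X_{(p,q)}$ maps into a finite subcomplex of $\tilde Y$.

Let $V$ be the torsion submodule of $H_r(\tilde X)$. Then $L=H_r(\tilde X)/V$ is free of rank $N=\beta^N_r(X;\xi_f)$. The space $V$ is finite dimensional, so it lies in some $\I_s$ and in some $\I^s$. As $tV=V$, it lies in all of them. Hence the functions
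$$
a(x)=\inf\{s\mid x\in\I_s\}<\infty,\qquad b(x)=\sup\{s\mid x\in\I^s\}>-\infty
$$
are well defined on $L$. Cycles have compact support, so
\begin{equation}\label{E:ab}
\I_s/V=\{x\in L\mid a(x)<s\},\qquad \I^s/V=\{x\in L\mid b(x)>s\}.
\end{equation}
Nonzero scalars do not change $a$ and $b$, the map $t$ lowers both by $2\pi$, and
\begin{equation}\label{E:ultra}
a(x+y)\leq\max\{a(x),a(y)\},\qquad b(x+y)\geq\min\{b(x),b(y)\}.
\end{equation}
The \emph{length} of $x\in L\setminus0$ is $\ell(x)=b(x)-a(x)$. It is invariant under $t$.

\begin{lemma}\label{L:len}
On $L\setminus0$ the function $\ell$ is bounded above. The functions $a$ and $b$ are finite there, and each takes at most $N$ values modulo $2\pi$.
\end{lemma}

\begin{proof}
Let $h=\dim(\I_1\cap\I^0)/V$. The vectors $t^kx$ with $a(x)<2\pi k<b(x)$ are linearly independent and lie in $(\I_1\cap\I^0)/V$. Hence $\ell(x)\leq2\pi(h+1)$, and in particular $a(x)$ and $b(x)$ are finite.

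By \eqref{E:ultra}, nonzero vectors with distinct values of $a$ are independent over $\kappa$. Applying this to translates, vectors whose values of $a$ are distinct modulo $2\pi$ are independent over $\Lambda$. The same holds for $b$.
\end{proof}

\subsection{Adapted bases}
If $e_1,\dots,e_N$ is a $\Lambda$-basis of $L$, then the \emph{monomials} $t^ke_i$ form a $\kappa$-basis.

\begin{definition}
The basis is \emph{adapted} to $f$ if $a(w)\leq a(x)$ and $b(w)\geq b(x)$ whenever a monomial $w$ occurs in $x\in L$ with nonzero coefficient. By \eqref{E:ab}, this says that each $\I_s/V$ and each $\I^s/V$ is spanned by monomials. The \emph{configuration} of the basis consists of the $N$ points $\langle a(e_i),b(e_i)\rangle\in\T$.
\end{definition}

\begin{lemma}\label{L:tame}
If $f$ is tame, then $C_r(f)$ is the configuration of an adapted basis.
\end{lemma}

\begin{proof}
The $e_I$ of Proposition~\ref{P:tame} are the monomials of a basis of $L$. By $(*)$, the space $\I_s$ is the image of $H_r(U_K)$ for $K=(-\infty,c_i]$, where $c_i$ is the last vertex strictly below $s$. Likewise $\I^s$ is the image for $K=[c_j,\infty)$, where $c_j$ is the first vertex strictly above $s$. So the proposition shows that the basis is adapted. It also shows that $(a(e_I),b(e_I))$ equals $(u,v)$ for a closed bar $I=[u,v]$, and $(v,u)$ for an open bar $I=(u,v)$.
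\end{proof}

\begin{proposition}\label{P:max}
For every continuous $f$ there is a basis of $L$ which maximizes $\sum_i\ell(e_i)$. Any such basis is adapted.
\end{proposition}

\begin{proof}
By Lemma~\ref{L:len} the possible sums are bounded above and lie in finitely many cosets of $2\pi\Z$. So the maximum is attained, say by $e_1,\dots,e_N$.

Let $x\neq0$, let $s$ be the largest value of $a$ on the monomials occurring in $x$, and suppose that $a(x)<s$. Let $y$ be the sum of those terms of $x$ on which $a=s$. By \eqref{E:ultra}, $a(y)<s$. Among the monomials of $y$ pick one, $t^ke_j$, on which $b$ is least. Then
$$
a(y)<a(t^ke_j),\qquad b(y)\geq b(t^ke_j),\qquad\text{so}\quad\ell(y)>\ell(e_j).
$$
Only one translate of $e_j$ has $a=s$, so the coefficient of $e_j$ in $y$ is a unit of $\Lambda$. Replacing $e_j$ by $y$ thus gives a basis of greater total length, a contradiction. The condition on $b$ follows by the same argument with $(a,b)$ replaced by $(-b,-a)$.
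\end{proof}

\subsection{Comparison of two bases}
Let $\epsilon=D(f,g)<\pi$. Then $g=f+\varphi$ with $\varphi\colon X\to[-\epsilon,\epsilon]$ continuous. The map $(x,s)\mapsto(x,s+\varphi(x))$ identifies the two covers equivariantly, and under this identification $|\tilde f-\tilde g|\leq\epsilon$. So $g$ defines functions $a',b',\ell'$ on the same module $L$, and on $L\setminus0$
\begin{equation}\label{E:close}
|a-a'|\leq\epsilon,\qquad|b-b'|\leq\epsilon.
\end{equation}

\begin{proposition}\label{P:match}
If $(e_i)$ is adapted to $f$ and $(e'_j)$ is adapted to $g$, then their configurations are at distance at most $\epsilon$.
\end{proposition}

\begin{proof}
Call $e_i$ and $e'_j$ \emph{neighbors} if their points in $\T$ are at distance at most $\epsilon$. Let $S$ index any subset of the first basis, and let $S'$ index the set of all neighbors of its elements. By Hall's marriage theorem, a bijection between neighbors exists provided that $\sharp S'\geq\sharp S$ for every $S$.

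Write $e_i=\sum_jP_{ij}e'_j$ and $e'_j=\sum_iQ_{ji}e_i$, so that $PQ=1$ over $\Lambda$. If $P_{ij}\neq0$, then some $w=t^ke'_j$ occurs in $e_i$. Adaptedness and \eqref{E:close} give
$$
a'(w)-a(e_i)\leq\epsilon,\qquad b(e_i)-b'(w)\leq\epsilon.
$$
If $e_i$ and $e'_j$ are not neighbors, one of these two differences is less than $-\epsilon$. Their sum $\ell(e_i)-\ell'(e'_j)$ is then negative. The same reasoning applies to $Q$. Thus, for non-neighbors,
\begin{equation}\label{E:longer}
P_{ij}\neq0\ \Rightarrow\ \ell(e_i)<\ell'(e'_j),\qquad
Q_{ji}\neq0\ \Rightarrow\ \ell'(e'_j)<\ell(e_i).
\end{equation}
Let $S''$ be the complement of $S'$. The $S\times S$ block of $PQ=1$ reads
$$
P_{SS'}Q_{S'S}=1-P_{SS''}Q_{S''S}.
$$
By \eqref{E:longer}, the $(i,i')$ entry of $P_{SS''}Q_{S''S}$ vanishes unless $\ell(e_i)<\ell(e_{i'})$. When $S$ is ordered by length, the right side is therefore unitriangular, and so has rank $\sharp S$. The left side has rank at most $\sharp S'$.
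\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
For continuous $f$ define $C_r(f)$ as the configuration of an adapted basis. One exists by Proposition~\ref{P:max}, and the choice does not matter by Proposition~\ref{P:match} with $g=f$. For tame $f$ this agrees with the original definition, by Lemma~\ref{L:tame}. Proposition~\ref{P:match} gives the estimate, and hence continuity.
\end{proof}

\section{Intersection numbers and duality. Proof of Theorem~\ref{T3}}\label{S5}

Now $X=M$, and we show the degree by writing $\I_s(r)$, $\I^s(r)$, $V_r$ and $L_r$. Fix a $\kappa$-orientation of $\tilde M$. We use Poincar\'e duality in its usual form \cite[Section~3.3, Theorem~3.35]{Ha}: for open $W\subseteq\tilde M$, cap product with the orientation is an isomorphism
$$
\PD\colon H^r_c(W)=\varinjlim_{C\subseteq W\text{ compact}}H^r(\tilde M,\tilde M\setminus C)\longrightarrow H_{n-r}(W),
$$
compatible with enlarging $W$. For $x\in H_{n-r}(\tilde M)$ and $y\in H_r(\tilde M)$, let $x\cdot y\in\kappa$ be the value of $\PD^{-1}x$ on $y$. Up to sign this is the cup product of the two dual classes evaluated on the orientation, so $x\cdot y=\pm y\cdot x$.

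Fix adapted bases of $L_r$ and $L_{n-r}$. The values of $a$ and $b$ on their monomials form a finite union $Z$ of cosets of $2\pi\Z$.

\begin{lemma}\label{L:perp}
For $p<q$ outside $Z$, the annihilator of $\I_q(r)\cap\I^p(r)$ in $H_{n-r}(\tilde M)$ is $\I_p(n-r)+\I^q(n-r)$.
\end{lemma}

\begin{proof}
Put $U=\tilde M_{(p,q)}$. By \eqref{E:cap}, and since $\kappa$ is a field, $x$ lies in the annihilator exactly when $\PD^{-1}x$ restricts to zero in $H^r(U)$. This holds if $x$ comes from $\tilde M_{(-\infty,p)}$ or from $\tilde M_{(q,\infty)}$, because $\PD^{-1}x$ is then supported in a compact set disjoint from $U$.

Conversely, suppose that the restriction vanishes. Represent $\PD^{-1}x$ in $H^r(\tilde M,\tilde M\setminus C)$ with $C\supseteq U$ compact. The open sets $U$ and $\tilde M\setminus C$ are disjoint, so the exact sequence of a triple reads
$$
H^r\bigl(\tilde M,\tilde M\setminus(C\setminus U)\bigr)\to H^r(\tilde M,\tilde M\setminus C)\to H^r(U).
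$$
Thus $\PD^{-1}x$ is supported in the compact set $C\setminus U$. For every small $\eta>0$ this set lies in $\tilde M_{(-\infty,p+\eta)}\sqcup\tilde M_{(q-\eta,\infty)}$, so $x\in\I_{p+\eta}(n-r)+\I^{q-\eta}(n-r)$. As $p,q\notin Z$, this space equals $\I_p(n-r)+\I^q(n-r)$ for $\eta$ small enough.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
The spaces $\I_q(r)\cap\I^p(r)$ exhaust $H_r(\tilde M)$. By the lemma, the annihilator of $H_r(\tilde M)$ is the intersection of the spaces $\I_p(n-r)+\I^q(n-r)$. Each of these is spanned by $V_{n-r}$ and the monomials with $a<p$ or $b>q$, so the intersection is $V_{n-r}$. The same holds with $r$ and $n-r$ exchanged. Hence the pairing descends to $L_{n-r}\times L_r$ and is nondegenerate on both sides.

It follows that the dimension of a finite dimensional subspace of $L_r$ equals the codimension of its annihilator. Apply this to $(\I_q(r)\cap\I^p(r))/V_r$ and count monomials. Let $\delta_r(a,b)$ be the number of monomials of $L_r$ with values $(a,b)$, which is the multiplicity of $\langle a,b\rangle$ in $C_r(f)$. We obtain an equality of finite sums,
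$$
\sum_{a<q,\ b>p}\delta_r(a,b)=\sum_{a>p,\ b<q}\delta_{n-r}(a,b).
$$
In terms of $\mu(a,b)=\delta_r(a,b)-\delta_{n-r}(b,a)$, which is supported in $Z\times Z$, this says
\begin{equation}\label{E:quad}
\sum_{a<q,\ b>p}\mu(a,b)=0\qquad\text{for all $p<q$ outside $Z$.}
\end{equation}
Let $a_0>b_0$ lie in $Z$, and let $\eta>0$ be small. The alternating sum of \eqref{E:quad} over the four choices $q=a_0\pm\eta$, $p=b_0\pm\eta$ gives $\mu(a_0,b_0)=0$. Exchanging $r$ and $n-r$ gives the same for $a_0<b_0$. So $\mu$ is supported on the diagonal, and \eqref{E:quad} with $p=a_0-\eta$, $q=a_0+\eta$ gives $\mu(a_0,a_0)=0$. Hence $\mu=0$.
\end{proof}

\end{document}
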